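\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\Tbar}{\bar T}
\newcommand{\dbar}{\bar d}
\newcommand{\ddbar}{\underline d}
\newcommand{\Mt}{\tilde M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Null-controllability in unbounded domains]{Short proofs of Miller's theorems on the null-controllability of the heat equation in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of L.~Miller on the Dirichlet heat equation in unbounded domains.
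The first says that null-controllability passes from a manifold to its product with another one at no extra cost. We write the control down in an arbitrary orthonormal basis, without duality or spectral theory.
The second is a geometric necessary condition for interior null-controllability. We obtain it from one rescaled bump function, without heat kernels.
This proof also yields the best constant in the condition. An example shows that the constant originally stated is too small in dimensions $2$ to $8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{The problem.}

Let $M$ be a smooth complete Riemannian manifold, possibly with boundary, or an open subset of $\R^n$. Let $\Delta\leq0$ be its Dirichlet Laplacian, with form domain $H^1_0(M)$. Functions are real, and a norm without subscript is a Hilbert norm, usually that of $L^2$.
Given $T>0$ and a non-empty open subset $\Gamma$ of $\partial M$ or $\Omega$ of $M$, consider on $]0,T[\times M$ the equations
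\begin{align}
\label{eqB}
\partial_t\phi-\Delta\phi&=0, & \phi_{|\partial M}&=\mathbf 1_\Gamma u, & \phi(0)&=\phi_0,\\
\label{eqI}
\partial_t\phi-\Delta\phi&=\mathbf 1_\Omega u, & \phi_{|\partial M}&=0, & \phi(0)&=\phi_0.
\end{align}
Either one is \emph{null-controllable} in time $T$ if each $\phi_0\in L^2(M)$ is steered to $\phi(T)=0$ by some square integrable $u$. The \emph{cost} is the least $k$ for which this can always be done with $\norm u\leq k\norm{\phi_0}$.

For compact connected $M$, null-controllability always holds (Lebeau and Robbiano \cite{LR95}). For unbounded $M$, Miller \cite{Mil05} proved a positive result on products and a negative result on general Euclidean domains. Since then, the interior control regions have been characterized in $\R^n$ (cf.~\cite{EV,WWZZ}) and in strips (cf.~\cite{Egi}), and a necessary condition has been found on manifolds with curvature bounded below (cf.~\cite{DeR}). The necessity proofs in these papers rest on the heat kernel, as Miller's does. We know of no proof of his condition on a general domain other than the original one.

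This note gives simpler proofs of both results. Statement numbers in \cite{Mil05} refer to the arXiv version.

\subsection{Elementary examples.}

The idea for products can be seen on the strip $]0,L[_x\times\R_y$ controlled from the side $x=0$. Ignore the conduction along $y$, and let $u(\cdot,y)$ be the control of least norm which steers $\phi_0(\cdot,y)$ to zero on the segment. Then
\[
g(t,\cdot)=e^{t\partial_y^2}u(t,\cdot)
\]
steers $\phi_0$ to zero on the strip, and $\norm g\leq\norm u$.

Both results are illustrated by the following variant of th.1.4 in \cite{Mil05}.

\begin{theorem}\label{th:rod}
Let $M=S\times\R$, where $S$ is a smooth bounded connected open subset of the plane, and let $T>0$.

i) If $\Omega=\omega\times\R$ with $\omega\subset S$ open and non-empty, then \eqref{eqI} is null-controllable in time $T$.

ii) If the volume of $\Omega\cap(S\times[k,k+1])$ tends to $0$ as $k\to+\infty$, then it is not.
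\end{theorem}

\subsection{Main results.}

The first theorem gathers th.1.5 and th.1.6 of \cite{Mil05}. (Their conclusion is worded as exact controllability, but null-controllability is what is meant and proved there.)

\begin{theorem}\label{th:prod}
Let $\Mt$ be a second smooth complete Riemannian manifold, or any Euclidean open set. If \eqref{eqB}, resp.~\eqref{eqI}, is null-controllable in time $T$ at cost $k$, then the heat equation on $M\times\Mt$ is null-controllable in time $T$ from $\Gamma\times\Mt$, resp.~$\Omega\times\Mt$, at a cost at most $k$.
\end{theorem}

The second theorem uses two quantities introduced in def.1.10 of \cite{Mil05}.

\begin{definition}
Let $M\subset\R^n$ be open and connected. Write $d(x,y)$ for the infimum of the lengths of the paths from $x$ to $y$ in $M$, and $d_\partial(y)$ for the Euclidean distance from $y$ to $\R^n\setminus M$. Set
\[
\dbar_T(y,\Omega)^2=-2T\log\int_\Omega e^{-d(x,y)^2/(2T)}dx,
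\qquad
\ddbar_T(y)=\min\{d_\partial(y),\,T\pi^2n/4\}.
\]
(The first quantity may be negative.) Let $\lambda_n$ be the first Dirichlet eigenvalue of the unit ball $B(0,1)$ of $\R^n$.
\end{definition}

\begin{theorem}\label{th:GNC}
Let $M\subset\R^n$ be open and connected, and let $\Omega\subset M$ be open. Let $K\geq4\lambda_n$; if $n=1$, any $K>0$ is allowed. Suppose that $\Tbar>0$ and points $y_k\in M$ satisfy
\begin{equation}\label{eqG}
\dbar_{\Tbar}(y_k,\Omega)^2-K\left(\frac{\Tbar}{\ddbar_{\Tbar}(y_k)}\right)^2\longrightarrow+\infty .
\end{equation}
Then there is no $T<\Tbar$ in which \eqref{eqI} is null-controllable.

In particular, null-controllability fails for every $T$ if $\Omega$ has finite measure and some sequence satisfies $\inf_kd_\partial(y_k)>0$ and $d(y_k,\Omega)\to\infty$.
\end{theorem}

The range of $K$ cannot be enlarged:

\begin{theorem}\label{th:sharp}
Let $n\geq2$, $0<K<4\lambda_n$ and $\Tbar>0$. There are a connected open set $M\subset\R^n$, an open set $\Omega\subset M$ and points $y_k\in M$ satisfying \eqref{eqG}, such that \eqref{eqI} is null-controllable in some time $T<\Tbar$.
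\end{theorem}

\begin{remark}[The constant]
Th.1.11 of \cite{Mil05} is th.\ref{th:GNC} stated for $K=\kappa\pi^2n^2/4$ with $\kappa>1$. Its proof takes $n(\pi/2c)^2$ as the first eigenvalue of a cube of edge $c$, whereas the value is $n(\pi/c)^2$. With this slip corrected, it gives $K=\kappa\pi^2n^2$. Th.\ref{th:GNC} contains the corrected statement in all dimensions: the unit ball contains a cube of edge $2/\sqrt n$, so $4\lambda_n\leq\pi^2n^2$.

Th.\ref{th:GNC} also contains the statement as printed when $n=1$ or $\sqrt{\lambda_n}\leq\pi n/4$. The test function $(1-\abs x^2)^2$ gives $\lambda_n\leq n(n+8)/3$, which proves this inequality for $n\geq10$. For smaller $n$, recall that $\sqrt{\lambda_n}$ is the first positive zero of the Bessel function $J_{n/2-1}$ (cf.~the tables in \cite{AS}):
\[
\begin{array}{c|cccccccc}
n&2&3&4&5&6&7&8&9\\ \hline
\sqrt{\lambda_n}&2.405&3.142&3.832&4.493&5.136&5.763&6.380&6.988\\
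\pi n/4&1.571&2.356&3.142&3.927&4.712&5.498&6.283&7.069
\end{array}
\]
So the printed statement holds for $n=1$ and $n\geq9$. By th.\ref{th:sharp}, it is false for $2\leq n\leq8$ and $\kappa$ close to $1$. \emph{Th.\ref{th:GNC} proves it for every pair $(n,\kappa)$ for which it is true.}
\end{remark}

\begin{remark}[The proof of th.\ref{th:prod}]
Miller passes to the dual observability inequality and diagonalizes the Laplacian of $\Mt$ by the spectral theorem. This extends the separation of variables used by Fattorini \cite{Fat75} in rectangles. Our observation is that no diagonalization is needed: any orthonormal basis will do, provided its elements are allowed to diffuse. Related arguments are lem.7.1 of \cite{MilCons}, on products with a conservative system, and the transfer of controls by intertwining operators in \cite{ES}.
\end{remark}

\begin{remark}[The proof of th.\ref{th:GNC}]
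We keep Miller's strategy, which is to test observability on data concentrated near $y_k$. His data are heat kernels at a positive time. He bounds them below by domain monotonicity and an eigenfunction expansion. He bounds them above by quoting Davies's Gaussian estimate in the distance $d$, which \cite{Dav89} derives from weighted logarithmic Sobolev inequalities.

We use a smooth bump instead. The lower bound is then Jensen's inequality. The upper bound can be proved in a few lines, because the wave issued from a bump is a bounded function. Getting Gaussian decay from the finite speed of waves is a known method, due to Kannai \cite{Kan77} and Cheeger, Gromov and Taylor \cite{CGT82} (see also \cite{Sik04}). Boulard, Hayat and Tr\'elat \cite{BHT} recently combined it with a local Weyl law to obtain small time obstructions to observability.
\end{remark}

Th.\ref{th:prod} is proved in sect.\ref{sec:prod}, and th.\ref{th:GNC} in sect.\ref{sec:bump} and \ref{sec:proof}. Sect.\ref{sec:sharp} contains the counterexample and is not used in these proofs.

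\section{Explicit controls on tensor products.}\label{sec:prod}

\subsection{Abstract setting.}

Let $X$, $Y$, $V$ be separable Hilbert spaces, and let $\otimes$ denote the Hilbert tensor product. Let $A$ and $B$ generate strongly continuous semigroups on $X$ and $Y$, and let $C:D(A)\to V$ be bounded for the graph norm. By Duhamel's formula, a control $u\in L^2(0,T;V)$ steers the state $\xi\in X$ to zero for the system $\dot\xi=A^*\xi+C^*u$ if and only if
\begin{equation}\label{eqsteer}
\scal{\xi}{e^{TA}x}+\int_0^T\scal{u(t)}{Ce^{(T-t)A}x}\,dt=0
\end{equation}
for all $x$ in $D(A)$, or equivalently in a core of $A$.

The \emph{product system} is the system of the same form with the semigroup $e^{tA}\otimes e^{tB}$ and the operator $C\otimes I$. The tensors $x\otimes y$ with $x\in D(A)$ and $y\in D(B)$ span a dense invariant subspace of the domain of its generator, hence a core. Thus $g\in L^2(0,T;V\otimes Y)$ steers $\zeta\in X\otimes Y$ to zero when, for all such $x$ and $y$,
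\begin{equation}\label{eqsteer2}
\scal{\zeta}{e^{TA}x\otimes e^{TB}y}
+\int_0^T\scal{g(t)}{Ce^{(T-t)A}x\otimes e^{(T-t)B}y}\,dt=0 .
\end{equation}

\subsection{The control.}

The following is lem.2.2 of \cite{Mil05}, without the assumption that $B$ is self-adjoint.

\begin{lemma}\label{lem:prod}
Assume $\norm{e^{tB}}\leq1$ for $t\geq0$. If the first system is null-controllable in time $T$ at cost $k$, then so is the product system, at a cost at most $k$.
\end{lemma}

\begin{proof}
Write $\zeta=\sum_j\xi_j\otimes e_j$, where $(e_j)$ is any orthonormal basis of $Y$. Let $u_j$ steer $\xi_j$ to zero with $\norm{u_j}\leq k\norm{\xi_j}$, and set
\[
g(t)=(I\otimes e^{tB^*})\sum_ju_j(t)\otimes e_j .
\]
Since $I\otimes e^{tB^*}$ is a contraction, $\norm g^2\leq\sum_j\norm{u_j}^2\leq k^2\norm\zeta^2$.

For the state $\xi_j\otimes e_j$ and the control $u_j(t)\otimes e^{tB^*}e_j$, the left side of \eqref{eqsteer2} equals $\scal{e_j}{e^{TB}y}$ times the left side of \eqref{eqsteer} for $(\xi_j,u_j)$, so it vanishes. It is linear and continuous in $(\zeta,g)$, so summing over $j$ gives \eqref{eqsteer2}.
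\end{proof}

\subsection{Proof of th.\ref{th:prod} and th.\ref{th:rod} i).}

Let $A$ and $B$ be the Dirichlet Laplacians on $X=L^2(M)$ and $Y=L^2(\Mt)$. Then $e^{tB}$ is a contraction, and $e^{tA}\otimes e^{tB}$ is the Dirichlet heat semigroup of $M\times\Mt$. As in \cite{Mil05}, equation \eqref{eqB} is the system with $V=L^2(\Gamma)$ and $Cf=-\partial_\nu f_{|\Gamma}$, where $\nu$ is the outer normal. Equation \eqref{eqI} is the system with $V=L^2(\Omega)$ and $Cf=f_{|\Omega}$. In each case $C\otimes I$ is the corresponding operator for $\Gamma\times\Mt$ or $\Omega\times\Mt$. Hence lem.\ref{lem:prod} gives th.\ref{th:prod}.

Th.\ref{th:rod} i) follows, since the heat equation on $S$ is null-controllable from $\omega$ by \cite{LR95}.

\section{The geometric condition.}

From now on $M$ is a connected open subset of $\R^n$, with no regularity assumption. By the usual duality (cf.~\cite{DR77}), \eqref{eqI} is null-controllable in time $T$ if and only if there is a constant $C_T$ such that
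\begin{equation}\label{eqobs}
\forall f\in L^2(M),\qquad
\norm{e^{T\Delta}f}^2\leq C_T\int_0^T\!\!\int_\Omega\abs{e^{t\Delta}f}^2dx\,dt .
\end{equation}

We shall also use the Sobolev inequality
\begin{equation}\label{eqsob}
\forall v\in D(\Delta^n),\qquad\norm v_{L^\infty}\leq c_n\norm{(1-\Delta)^nv},
\end{equation}
where $c_n$ does not depend on $M$. It reduces to the embedding $H^{2n}(\R^n)\subset L^\infty(\R^n)$ by $n$ applications of the weak maximum principle $\abs{(1-\Delta)^{-1}g}\leq(1-\Delta_{\R^n})^{-1}\abs g$, where $g$ is extended by zero.

\subsection{Heat flow of a bump.}\label{sec:bump}

\begin{lemma}\label{lem:bump}
Let $\psi\in C_0^\infty(B(0,1))$ with $\norm\psi=1$. Set $\mu=\norm{\nabla\psi}^2$ and $a=c_n\norm{(1-\Delta)^n\psi}$. For $y\in M$, $0<r\leq d_\partial(y)$ and $t>0$, the function $f(x)=\psi((x-y)/r)$ satisfies
\[
\norm{e^{t\Delta}f}^2\geq r^ne^{-2\mu t/r^2}
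\qquad\text{and}\qquad
\abs{e^{t\Delta}f(x)}\leq a\,e^{-(d(x,y)-r)_+^2/(4t)}\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. The spectral measure of $f$ for $-\Delta$ is then a probability measure with mean $\mu$, so the first bound is Jensen's inequality.

Let $\rho=d(\cdot,y)$, which is locally Lipschitz with $\abs{\nabla\rho}\leq1$. Consider the wave $w(s)=\cos(s\sqrt{-\Delta})f$. Since $\cos(s\sqrt{-\Delta})$ is a contraction commuting with $\Delta$, \eqref{eqsob} gives $\abs{w(s)}\leq a$.

Moreover $w(s)=0$ where $\rho>1+\abs s$, by the usual energy argument. Indeed, let $\chi$ be a smooth non-decreasing function which vanishes exactly on $]-\infty,1]$ and is constant near $+\infty$. As $\chi(\rho-s)\partial_sw\in H^1_0(M)$, we may integrate by parts:
\begin{multline*}
\frac d{ds}\int_M\chi(\rho-s)\left(\abs{\partial_sw}^2+\abs{\nabla w}^2\right)dx\\
=-\int_M\chi'(\rho-s)\left(\abs{\partial_sw}^2+\abs{\nabla w}^2+2\,\partial_sw\,\nabla\rho\cdot\nabla w\right)dx\leq0 .
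\end{multline*}
This energy vanishes at $s=0$, hence for all $s\geq0$. So $\partial_sw$, and then $w$, vanish where $\rho>1+s$. Negative $s$ are covered since $w$ is even.

The Fourier transform of the Gaussian now gives
\[
\abs{e^{t\Delta}f}
=\left|\int_\R w(s)\,\frac{e^{-s^2/(4t)}}{\sqrt{4\pi t}}\,ds\right|
\leq a\int_{\abs s\geq(\rho-1)_+}\frac{e^{-s^2/(4t)}}{\sqrt{4\pi t}}\,ds
\leq a\,e^{-(\rho-1)_+^2/(4t)} .\qedhere
\]
\end{proof}

\subsection{Proof of th.\ref{th:GNC} and th.\ref{th:rod} ii).}\label{sec:proof}

Assume \eqref{eqobs} for some $T<\Tbar$. Since $\lambda_n$ is the infimum of the possible values of $\mu$, we can fix $\psi$ so that $\eta:=\lambda_n\Tbar-\mu T>0$. Let $y\in M$ and $r=\ddbar_{\Tbar}(y)$. Inserting lem.\ref{lem:bump} in \eqref{eqobs} gives
\[
r^ne^{-2\mu T/r^2}\leq C_Ta^2T\int_\Omega e^{-(d(x,y)-r)_+^2/(2T)}dx .
\]
By the Cauchy--Schwarz inequality, $d^2/\Tbar\leq(d-r)_+^2/T+r^2/(\Tbar-T)$. Therefore
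\[
\exp\left(\frac{\dbar_{\Tbar}(y,\Omega)^2-4\lambda_n(\Tbar/r)^2}{2\Tbar}\right)
\leq\frac{C_Ta^2T}{r^n}\exp\left(\frac{r^2}{2(\Tbar-T)}-\frac{2\eta}{r^2}\right).
\]
The right side is bounded for $0<r\leq\Tbar\pi^2n/4$. This contradicts \eqref{eqG} when $K\geq4\lambda_n$, and proves the main assertion.

In the remaining assertions the second term of \eqref{eqG} is bounded, so that the value of $K$ plays no role. If $n=1$, then $M$ is an interval and \eqref{eqG} forces $\abs{y_k}\to\infty$, so $\ddbar_{\Tbar}(y_k)$ is eventually constant. If $\Omega$ has finite measure $\abs\Omega$, then $\dbar_{\Tbar}(y,\Omega)^2\geq d(y,\Omega)^2-2\Tbar\log\abs\Omega$, so a sequence as in the last sentence of th.\ref{th:GNC} satisfies \eqref{eqG} for every $\Tbar$.\qed

\medskip
For th.\ref{th:rod} ii), fix $p\in S$ and take $y_k=(p,k)$. The volumes $m_k$ of $\Omega\cap(S\times[k,k+1])$ are bounded and tend to $0$ as $k\to+\infty$. Hence, for every $\Tbar$,
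\[
\int_\Omega e^{-d(x,y_k)^2/(2\Tbar)}dx\leq\sum_{j\in\Z}m_{k+j}\,e^{-(\abs j-1)_+^2/(2\Tbar)}\longrightarrow0 .
\]
Since $d_\partial(y_k)$ is constant, \eqref{eqG} holds.

\subsection{Proof of th.\ref{th:sharp}: a chain of balls.}\label{sec:sharp}

Choose $T_0<T<\Tbar$ with $4\lambda_nT_0>K\Tbar$, and write $x=(x_1,x')$. We build a domain in which heat dissipates at a rate about $x_1$, and a finely spread control region of density about $e^{-2T_0x_1}$. The narrowing of the domain plays the part of the confining potential in the work of Dicke, Seelmann and Veseli\'c \cite{DSV} on control regions of decaying density. The tools are classical: the IMS localization formula, exponential weights in the manner of Agmon, and a differential inequality in the manner of Nash.

\subsubsection*{The domain}
Fix $\chi\in C_0^\infty(]-3/4,3/4[)$ such that the functions $\chi_k(x)=\chi(x_1-k)$, $k\in\Z$, satisfy $\sum\chi_k^2=1$. Set $c=2+\sup\sum\abs{\nabla\chi_k}^2$ and $W(x)=x_1-c$. Fix an integer $k_0\geq\max\{16\lambda_n,c+2\}$. For $k\geq k_0$, let $B_k$ be the ball of center $y_k=(k,0)$ and radius $\sqrt{\lambda_n/k}\leq1/4$. Its first eigenvalue is $k$.

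For $\delta_k>0$ small enough, the first eigenvalue of
\[
B_k\cup\{\abs{x_1-k}<3/4,\ \abs{x'}<\delta_k\}
\]
is at least $k-1$. Otherwise, letting $\delta_k\to0$, Rellich's theorem would give $v\in H^1(\R^n)$ with $\norm v=1$ and $\norm{\nabla v}^2\leq k-1$, vanishing a.e.\ outside $B_k$ (here we use $n\geq2$). Such a $v$ lies in $H^1_0(B_k)$, which is absurd.

Take a positive continuous function $\delta$ with $\delta\leq\delta_k$ on $[k-1,k+1]$ for all $k\geq k_0$, and set
\[
M=\{x_1>k_0,\ \abs{x'}<\delta(x_1)\}\cup\bigcup_{k\geq k_0}B_k .
\]
This set is open and connected, and $W\geq1$ on it. For $v\in H^1_0(M)$, we have $\chi_kv=0$ if $k<k_0$, and $\norm{\nabla(\chi_kv)}^2\geq(k-1)\norm{\chi_kv}^2$ if $k\geq k_0$. Since $k-1\geq x_1-2$ on the support of $\chi_k$,
\begin{equation}\label{eqhardy}
\norm{\nabla v}^2=\sum_k\left(\norm{\nabla(\chi_kv)}^2-\norm{v\nabla\chi_k}^2\right)\geq\int_MWv^2\geq\norm v^2 .
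\end{equation}

\subsubsection*{The control region}
Let $q$ be a cube of edge $h$, and let $q'$ be the concentric open cube of volume $\sigma\abs q$, where $0<\sigma\leq1$. Comparing $v\in H^1(q)$ with its mean on $q'$ by Poincar\'e's inequality gives
\begin{equation}\label{eqpoinc}
\int_qv^2\leq\frac2\sigma\int_{q'}v^2+P_\sigma h^2\int_q\abs{\nabla v}^2,
\end{equation}
where $P_\sigma$ depends only on $\sigma$ and $n$.

For each unit cube $Q$ of the lattice $\Z^n$ which meets $M$, let $\theta_Q=\sup_Qe^{-2T_0W}\leq1$. For each integer $j\geq0$, take $\sigma=2^{-j}\theta_Q$ and cut $Q$ into equal cubes $q$ so small that $P_\sigma h^2\leq2^{-j}$. Let $\Omega$ be the intersection of $M$ with the union of all the resulting cubes $q'$, over all $Q$ and $j$. It is open, and $\abs{\Omega\cap Q}\leq2\theta_Q$.

Extend a non-zero $v\in H^1_0(M)$ by zero and sum \eqref{eqpoinc} for fixed $j$:
\[
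\norm v^2\leq2^{j+1}\int_\Omega e^{2T_0W}v^2+2^{-j}\norm{\nabla v}^2 .
\]
By \eqref{eqhardy}, there is a $j\geq0$ with $2\leq2^j\norm v^2/\norm{\nabla v}^2<4$. This choice yields
\begin{equation}\label{eqnash}
\norm v^4\leq16\,\norm{\nabla v}^2\int_\Omega e^{2T_0W}v^2 .
\end{equation}

\subsubsection*{Condition \eqref{eqG}}
Since $d(x,y_k)\geq\abs{x-y_k}$ and the lattice is invariant under translation by $y_k$,
\[
\int_\Omega e^{-d(x,y_k)^2/(2\Tbar)}dx
\leq\sum_Q2\theta_Q\sup_{x\in Q}e^{-\abs{x-y_k}^2/(2\Tbar)}=O(e^{-2T_0k}).
\]
For large $k$ we also have $\ddbar_{\Tbar}(y_k)^2\geq\lambda_n/k$. So the expression in \eqref{eqG} is at least $k\Tbar(4T_0-K\Tbar/\lambda_n)-O(1)$, which tends to $+\infty$.

\subsubsection*{Observability}
Let $\phi(t)=e^{t\Delta}f$ with $f\neq0$, and set
\[
\tau=T-T_0,\qquad b(t)=\min\{T_0,T-t\},\qquad v(t)=e^{-T_0^2t-b(t)W}\phi(t).
\]
The function $E=\norm v^2$ is positive and continuous on $[0,T]$. Since $\abs{\nabla W}=1$, for $0<t<T$ and $t\neq\tau$ we have
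\[
\tfrac12E'=-\norm{\nabla v}^2-b'\int_MWv^2-(T_0^2-b^2)E .
\]
On $]\tau,T[$, \eqref{eqhardy} gives $E'\leq0$. On $]0,\tau[$, we have $E'\leq-2\norm{\nabla v}^2$ and $e^{T_0W}\abs v\leq\abs\phi$, so \eqref{eqnash} gives $1\leq8\,(1/E)'\int_\Omega\phi^2$. Take square roots, integrate over $]0,\tau[$ and use the Cauchy--Schwarz inequality. This gives $\tau^2\leq8E(\tau)^{-1}\int_0^\tau\!\int_\Omega\phi^2$, hence
\[
e^{-2T_0^2T}\norm{\phi(T)}^2=E(T)\leq E(\tau)\leq\frac8{\tau^2}\int_0^\tau\!\!\int_\Omega\phi^2\,dx\,dt .
\]
Thus \eqref{eqobs} holds in the time $T<\Tbar$, and th.\ref{th:sharp} is proved.\qed

\begin{remark}
In this example \eqref{eqI} is null-controllable in every time $T>T_0$. On the other hand, \eqref{eqG} holds with $K=4\lambda_n$ for every $\Tbar<T_0$. So $T_0$ is the minimal time of null-controllability, and th.\ref{th:GNC} detects it exactly.
\end{remark}

\end{document}
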